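\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tC}{\mathtt C}
\newcommand{\tO}{\mathtt O}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\sln}{\mathrm{SL}(n)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Optimal transport at corners]{A sharp criterion for $C^{1,1}$-regularity of optimal transport at corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which positively aligned pairs of tangent cones force an optimal transport potential between convex domains to be $C^{1,1}$ at a boundary point, for densities that are only bounded above and below. They are exactly the pointed, transversal pairs. This removes the auxiliary hypotheses from a theorem of Collins--Firester--Tong and supplies its converse. We also extend their existence theorem for homogeneous optimal transport maps. Finally, we show that for constant densities the germs of the domains do not determine $C^{1,1}$-regularity in dimensions $n\ge3$, and we disprove three parts of their stability conjecture.
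\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study optimal transport maps at corners of convex domains. We find the exact condition on the tangent cones under which pointwise $C^{1,1}$-regularity is automatic, and we show that without it regularity need not be a local property of the domains.

Let $\Omega,\Omega'\subset\R^n$, $n\geq2$, be bounded open convex sets carrying measures $\mu=g\,dx$ and $\nu=g'\,dy$ of equal mass. Unless stated otherwise, $g$ and $g'$ are measurable and lie between two positive constants. By Brenier's theorem \cite{Br}, the optimal map for the quadratic cost is the gradient of a convex function $u$, which solves
\[
\det D^2u=\frac{g(x)}{g'(\nabla u)},\qquad \nabla u(\Omega)=\Omega'.
\]
The following is known up to the boundary:
\begin{itemize}
\item $u\in C^{1,\delta}$, by Caffarelli \cite{C1}, and by Jhaveri--Savin \cite{JS} for doubling measures;
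\item $u\in C^{1,1-\ve}\cap W^{2,p}$, by Savin--Yu \cite{SY} for constant densities in the plane, by Collins--Tong \cite{CT} for Dini densities, and by Chen--Li--Wang \cite{CLiW} for continuous densities;
\item $u\in C^{2,\alpha}$ if the densities and the boundaries are regular enough \cite{C2,U,CLW,CT}.
\end{itemize}
At a corner, $C^{1,1}$-regularity can fail even for constant densities \cite{JMPS}.

Suppose that $0\in\p\Omega\cap\p\Omega'$, $u(0)=0$ and $\nabla u(0)=0$, and let $\tC,\tC'$ be the tangent cones of $\Omega,\Omega'$ at $0$. We then call $u$ a \textbf{transport with tangent cones} $(\tC,\tC')$. It is \textbf{$C^{1,1}$ at $0$} if $u(x)\le M|x|^2$ for some $M$. By Lemma~\ref{lem:twosided}, this is equivalent to the two-sided bound used in \cite{CFT}.

Collins--Tong \cite{CT} characterized this property for planar polygons with constant densities, and treated strongly oblique cones in all dimensions. Collins--Firester--Tong asked whether it can be read off from the geometry of the domains in general \cite[Question 1.1]{CFT}. Their regularity theorem involves the second of the following conditions, in which $\tC^*$ is the closed dual cone.

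\begin{defn}
The pair $(\tC,\tC')$ is \textbf{positively aligned} if $\ol{\tC}\cap(-\tC'^*)=\ol{\tC'}\cap(-\tC^*)=\{0\}$. It is \textbf{transversal} if
\[
x\cdot y>0\qquad\text{for all non-zero }x\in\ol{\tC}\cap\tC'^*\text{ and }y\in\ol{\tC'}\cap\tC^*.
\]
\end{defn}

For such $x,y$ we always have $x\cdot y\ge0$, and equality means that $x^\perp$ supports both $\tC'$ and $\tC^*$ at $y$. According to \cite[Theorem 1.3]{CFT}, a transport with pointed, transversal tangent cones is $C^{1,1}$ at $0$ under four further hypotheses: the densities are Dini continuous, the domains are $C^{1,\alpha}$-epigraphs over the cones, the automorphism group of the pair is compact, and its $\sln$-orbit is locally closed. Our main result is that none of these is needed, and that what remains is sharp.

\begin{theorem}\label{thm:main}
For a positively aligned pair of convex cones $(\tC,\tC')$, the following are equivalent:
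\begin{itemize}
\item[$(a)$] both cones are pointed and the pair is transversal;
\item[$(b)$] every transport with tangent cones $(\tC,\tC')$ is $C^{1,1}$ at $0$.
\end{itemize}
If $(a)$ fails, there is a counterexample to $(b)$ whose densities are continuous away from $0$.
\end{theorem}

The implication $(a)\Rightarrow(b)$ uses neither positive alignment nor a monotonicity formula, and it extends to degenerate densities (Theorem~\ref{thm:round}). For densities this rough, $C^{1,1}$-regularity fails at interior points \cite{W}. A transversal corner is therefore better behaved than the interior.

When $g=g'=1$, blow-ups of $u$ are $2$-homogeneous convex functions $\varphi$ solving
\begin{equation}\label{HOT}\tag{HOT}
\det D^2\varphi=1,\qquad\nabla\varphi(\tC)=\tC'
\end{equation}
on some pair of cones. Solutions were constructed for strongly oblique pairs in \cite{CFT1}. In \cite[Theorems 1.6 and 4.12]{CFT} they were constructed by a max-min method under a homological linking condition, for pairs that are transversal or, more generally, \emph{OT-separable}. The latter means that every $\sln$-degeneration of the pair that admits a solution of \eqref{HOT} is equivalent to the pair itself. We prove a stronger result by a different method.

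\begin{theorem}\label{thm:exist}
Let $\tC,\tC'$ be pointed, and suppose that $\ol{\tC'}\setminus\tC^*$ is empty or not contractible. Then there is a transport with $g=g'=1$ whose domains coincide with $\tC,\tC'$ near $0$. If moreover the pair is transversal or OT-separable, then it admits a solution of \eqref{HOT}.
\end{theorem}

The topological hypothesis is strictly weaker than those of \cite{CFT} (Remark~\ref{rmk:compare}), and the first conclusion requires no compactness assumption. For positively aligned planar pairs the hypothesis is also necessary for that conclusion (Remark~\ref{rmk:plane}).

For constant densities one might hope to decide regularity in every case by a finer invariant of the cones. This is the content of \cite[Conjecture 8.3]{CFT}. A pair is called \emph{M-semistable} there if the closure of its $\sln$-orbit meets the zero locus of a moment map, and \emph{M-polystable} if in addition its orbit is closed among M-semistable pairs. For pairs with locally closed orbit, such as polyhedral pairs, the conjecture predicts among other things that:
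\begin{itemize}
\item[(A)] a local solution with $\nabla u(0)=0$ exists if and only if the pair is M-semistable;
\item[(C)] \eqref{HOT} is solvable if and only if the pair is M-polystable;
\item[(D)$(i)$] a local solution is $C^{1,1}$ at $0$ if and only if the pair is M-polystable.
\end{itemize}
All three statements are false. In fact, no local invariant can decide regularity.

\begin{theorem}\label{thm:polytope}
Let $\tC=\{x\in(0,\infty)^3:x_3<x_1+x_2\}$ and $P_t=\tC\cap\bigl((0,t)\times(0,t^{-1})\times(0,1)\bigr)$. Let $u_t$ be the potential from $P_t$ to $P_{1/t}$ with $g=g'=1$ and $u_t(0)=0$. Then $\nabla u_t(0)=0$ for all $t>0$, and $u_1=\frac12|x|^2$, but $u_t$ is not $C^{1,1}$ at $0$ when $t$ is large. The pair $(\tC,\tC)$ admits a solution of \eqref{HOT} and is not M-polystable.
\end{theorem}

All the polytopes $P_t$ have the same germ at $0$, and products with cubes give examples in every dimension $n\ge3$. Hence the local form of \cite[Question 1.1]{CFT} has a negative answer, and (C) and (D)$(i)$ fail. Part (A) fails already in the plane.

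\begin{theorem}\label{thm:plane}
For $\ve>0$, the cones $\tC=(0,\infty)^2$ and $\tC'=\{y_1>0,\ y_2>-\ve y_1\}$ form an M-semistable pair with no local solution.
\end{theorem}

This corrects an assertion in \cite[\S8.1]{CFT}; see Remark~\ref{rmk:plane}. We do not settle parts (B) and (D)$(ii)$ of the conjecture, nor the ``if'' directions of (C) and (D)$(i)$.

\subsection{Outline}
Section~\ref{sec:prelim} collects the results we quote and derives two duality properties of sections. In Section~\ref{sec:round} we combine these with a separation argument to prove $(a)\Rightarrow(b)$. In Section~\ref{sec:sharp} we construct transports with prescribed sections and deduce the converse. Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist} by varying the target until the vertex is forced to map to the vertex. Section~\ref{sec:counter} contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

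\subsection{Notation}
\begin{itemize}
\item Cones are open, convex, non-empty, different from $\R^n$, and have vertex $0$. A cone is pointed if its closure contains no line. The tangent cone of $\Omega$ at $0$ is $\bigcup_{t>0}t\Omega$.
\item $\tC^*=\{y:x\cdot y\geq0\text{ for all }x\in\tC\}$ and $K^\circ=\{y:x\cdot y\le1\text{ for all }x\in K\}$.
\item $B_r$ is the ball of radius $r$ about $0$, $B=B_1$, and $a^+=\max\{a,0\}$. The constants in $C$, $c$, $\lesssim$ and $\asymp$ do not depend on the scale under consideration.
\item The dual potential is $v(y)=\sup_{x\in\Omega}(x\cdot y-u(x))$, and the minimal extension of $u$ is $\bar u(x)=\sup_{y\in\Omega'}(x\cdot y-v(y))$.
\item For a transport, the sections are $S_h=\{x\in\ol\Omega:u\le h\}$ and $S_h'=\{y\in\ol{\Omega'}:v\le h\}$.
\end{itemize}

\subsection{Sections}
A measure $\mu$ on $\Omega$ is \emph{doubling} if $\mu(E)\le C\mu(\frac12E)$ for all ellipsoids $E$ centered in $\ol\Omega$. Densities bounded above and below are doubling. We use the following results of Caffarelli \cite{C1,C2} and Jhaveri--Savin \cite{JS}, in the form given in \cite[\S2, Proposition 2.3]{CT}.

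\begin{theorem}\label{thm:caff}
Let $\mu,\nu$ be absolutely continuous and doubling, with supports $\ol\Omega,\ol{\Omega'}$. Then $\bar u\in C^1(\R^n)$, and $\nabla u:\ol\Omega\to\ol{\Omega'}$ is a homeomorphism with inverse $\nabla v$. If $u(0)=0$ and $\nabla u(0)=0$, there is $\Lambda_0\geq1$ such that for all $h>0$
\begin{equation}\label{eq:caff}
S_h\subset S^c_{\Lambda_0h},\qquad S'_{h/\Lambda_0}\subset\nabla u(S_h)\subset S'_{\Lambda_0h}.
\end{equation}
Here $S^c_h=\{x\in\R^n:\bar u(x)\le h+p_h\cdot x\}$, with $p_h$ chosen so that its barycenter is $0$.
\end{theorem}

We also use the standard stability of optimal maps \cite[Theorem 5.20]{V}. If the domains converge in the Hausdorff sense and the measures converge weakly, then the normalized potentials $\bar u$ converge locally uniformly. Since the limit is $C^1$, so do their gradients.

The next lemma says that $S_h$ and $S_h'$ behave like polar bodies.

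\begin{lem}\label{lem:dual}
For a transport between doubling measures there is a constant $\Lambda$ such that, for all $h>0$,
\begin{gather}
|x\cdot y|\le\Lambda h\qquad\text{for }x\in S_h,\ y\in S_h',\label{eq:E}\\
\ol{\Omega'}\cap hS_h^\circ\subset S_h',\qquad\ol\Omega\cap h(S'_h)^\circ\subset S_h.\label{eq:P}
\end{gather}
\end{lem}

\begin{proof}
We have $x\cdot y\le u(x)+v(y)\le2h$. For the lower bound, recall that $-S^c_h\subset nS_h^c$, because the barycenter is $0$. Since $\bar u\ge0$, we have $p_h\cdot z\ge-h$ on $S_h^c$. Hence $p_h\cdot z\le nh$ and $\bar u\le(n+1)h$ there. If $x\in S_h$, then $-x/n\in S^c_{\Lambda_0h}$, so
\[
-x\cdot y/n\le\bar u(-x/n)+v(y)\le(n+1)\Lambda_0h+h.
\]

Now let $y\in\ol{\Omega'}\cap hS_h^\circ$. For $x\in S_h$ we have $x\cdot y-u(x)\le h$. Any other $x\in\ol\Omega$ equals $tx'$ with $t>1$ and $u(x')=h$, so $u(x)\ge th\ge x\cdot y$. Thus $v(y)\le h$. The second inclusion follows by symmetry.
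\end{proof}

\begin{lem}\label{lem:twosided}
If a transport is $C^{1,1}$ at $0$, then $u\asymp|x|^2$ and $v\asymp|y|^2$ near $0$.
\end{lem}

\begin{proof}
For small $h$, the section $S_h$ contains a ball of radius $c\sqrt h$. So $S_h'\subset B_{C\sqrt h}$ by \eqref{eq:E}. By \eqref{eq:caff}, $|S_h|\lesssim|S'_{\Lambda_0h}|\lesssim h^{n/2}$. A convex set of this volume that contains such a ball has diameter $\lesssim\sqrt h$. Finally, \eqref{eq:P} gives $S_h'\supset\ol{\Omega'}\cap B_{c\sqrt h}$.
\end{proof}

In the next lemma we do not assume that $\nabla u(0)=0$.

\begin{lem}\label{lem:vertex}
Suppose that $0\in\ol\Omega\cap\ol{\Omega'}$ and $\Omega\subset\tC$. If $\nabla u(0)\in\tC^*$, then $\nabla u(0)=0$.
\end{lem}

\begin{proof}
Let $y_0=\nabla u(0)$ and $x_0=\nabla v(0)\in\ol\Omega$. Then $u(0)+v(y_0)=0=u(x_0)+v(0)$. Hence
\[
0\le u(0)+v(0)=-u(x_0)-v(y_0)\le-x_0\cdot y_0\le0.
\]
So $0$ is a subgradient of $\bar u$ at $0$.
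\end{proof}

\subsection{Monotonicity and blow-ups}
We need the following only in Sections~\ref{sec:exist} and~\ref{sec:counter}. It is due to Collins--Tong \cite[Theorems 3.1 and 4.1]{CT}. Parts $(ii)$ and $(iii)$ are used in the same way in \cite[Lemma 8.4 and Proposition 2.5]{CFT}.

\begin{theorem}\label{thm:CT}
Let $u$ be a transport with $g=g'=1$ whose domains coincide with $\tC,\tC'$ near $0$.
\begin{itemize}
\item[$(i)$] The function $\chi(r)=r^{-n}|\{x\in\Omega:x\cdot\nabla u(x)\le r^2\}|$ is non-increasing.
\item[$(ii)$] For some $M_j\in\sln$, the pairs $(M_j\tC,M_j^{-T}\tC')$ converge to a pair that admits a solution of \eqref{HOT}.
\item[$(iii)$] If $u$ is $C^{1,1}$ at $0$, then for some $r_j\to0$ the functions $r_j^{-2}u(r_j\,\cdot)$ converge locally uniformly to a solution $\varphi$ of \eqref{HOT} on $(\tC,\tC')$.
\end{itemize}
\end{theorem}

The gradients of these solutions are volume-preserving diffeomorphisms between the open cones. We include this property in the meaning of \eqref{HOT}.

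\section{Transversal cones}\label{sec:round}

The case $l=k=0$ of the following result is the implication $(a)\Rightarrow(b)$ of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:round}
Let $u$ be a transport between doubling measures, with pointed and transversal tangent cones. Put $a(h)=\max_{S_h}|x|$ and $b(h)=\max_{S'_h}|y|$. For small $h$ we have $a(h)b(h)\asymp h$ and
\begin{equation}\label{eq:round}
\ol\Omega\cap B_{ca(h)}\subset S_h\subset\ol B_{a(h)},\qquad\ol{\Omega'}\cap B_{cb(h)}\subset S'_h\subset\ol B_{b(h)}.
\end{equation}
If $\mu(B_r)\asymp r^{n+l}$ and $\nu(B_r)\asymp r^{n+k}$ for small $r$, then $u\asymp|x|^{1+\frac{n+l}{n+k}}$ near $0$.
\end{theorem}

\begin{proof}
Since $u$ and $v$ vanish only at $0$, both $a$ and $b$ tend to $0$ with $h$. We first show that $ab\lesssim h$. Suppose that $a_jb_j/h_j\to\infty$ along a sequence $h_j\to0$. After passing to a subsequence,
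\[
a_j^{-1}S_{h_j}\to K\subset\ol\tC,\qquad b_j^{-1}S'_{h_j}\to K'\subset\ol{\tC'}
\]
in the Hausdorff sense. Each limit is convex and contains $0$ and a unit vector. By \eqref{eq:E}, $K$ is orthogonal to $K'$.

We claim that $\tC'$ is disjoint from the cone $K^-=\{y:x\cdot y\le0\text{ for all }x\in K\}$. Suppose that $y$ lies in both. As $\tC$ is pointed, $\tC^*$ has an interior point. Subtracting a small multiple of it from $y$, we may assume that $\hat x\cdot y<0$ for a unit vector $\hat x\in K$.

Fix $R>0$ and put $y_j=Rh_ja_j^{-1}y$. Since $h_j/a_j=o(b_j)\to0$ and $y$ lies in the open tangent cone, $y_j\in\Omega'$ for large $j$. Moreover,
\[
\max_{x\in S_{h_j}}x\cdot y_j=Rh_j\Bigl(\max_{x\in K}x\cdot y+o(1)\Bigr)=o(h_j).
\]
So $y_j\in S'_{h_j}$ by \eqref{eq:P}. Then \eqref{eq:E} gives $R|\hat x\cdot y|\le\Lambda$ in the limit. This is false for large $R$, which proves the claim.

Separating the two cones, we find $x\ne0$ that is non-negative on $\tC'$ and non-positive on $K^-$. The first property says that $x\in\tC'^*$. By the bipolar theorem, the second says that $x$ lies in the closed cone generated by $K$. Thus
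\[
0\neq x\in\ol\tC\cap\tC'^*\cap\operatorname{span}K.
\]
By symmetry there is a non-zero $y\in\ol{\tC'}\cap\tC^*\cap\operatorname{span}K'$. Then $x\cdot y=0$, contradicting transversality. Hence $ab\lesssim h$.

By \eqref{eq:P}, $S_h\supset\ol\Omega\cap B_{h/b}$ and $S_h'\supset\ol{\Omega'}\cap B_{h/a}$. This gives \eqref{eq:round}, and also $ab\ge h$ for small $h$.

For the last statement, \eqref{eq:caff}, \eqref{eq:P} and convexity give
\[
\ol{\Omega'}\cap B_{h/(\Lambda_0a)}\subset S'_{h/\Lambda_0}\subset\nabla u(S_h)\subset S'_{\Lambda_0h}\subset\ol B_{\Lambda_0b}.
\]
Therefore $a^{n+l}\asymp\mu(S_h)=\nu(\nabla u(S_h))\asymp(h/a)^{n+k}$. So $h\asymp a^{1+\frac{n+l}{n+k}}$, and \eqref{eq:round} completes the proof.
\end{proof}

\section{Sharpness of transversality}\label{sec:sharp}

\subsection{Prescribing the sections}
We first show that a family of convex sets with the formal properties of sections can be realized inside the sections of a transport.

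Let $\Omega,\Omega'$ be bounded convex domains with $0\in\p\Omega\cap\p\Omega'$. Let $\tau:\ol\Omega\to[0,1]$ and $\tau':\ol{\Omega'}\to[0,1]$ be continuous functions that vanish exactly at $0$ and have convex sublevel sets $K_\sigma=\{\tau\le\sigma\}$ and $K'_\sigma=\{\tau'\le\sigma\}$. Let $h$ be continuous and strictly increasing on $[0,1]$ with $h(0)=0$. Put
\[
\rho_\sigma=h(\max\{\tau,\sigma\}),\qquad\rho'_\sigma=h(\max\{\tau',\sigma\}).
\]

\begin{defn}
These data form a \textbf{model} if there is $A\ge1$ such that for all $\sigma\in(0,1]$:
\begin{itemize}
\item[(M1)] $|K_\sigma|$ and $|K'_\sigma|$ lie in $[\sigma/A,A\sigma]$;
\item[(M2)] $|x\cdot y|\le Ah(\sigma)$ for $x\in K_\sigma$ and $y\in K'_\sigma$;
\item[(M3)] if $x\in K_\sigma$ and $y\in\ol{\Omega'}$ satisfy $(z-x)\cdot y\le\rho_\sigma(z)$ for all $z\in\ol\Omega$, then $y\in AK'_\sigma$; and the same holds with the two domains interchanged.
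\end{itemize}
\end{defn}

It is enough to check (M3) for $\sigma\le\sigma_0$. Indeed, in the examples below $K_{\sigma_0}$ and $K_{\sigma_0}'$ contain small dilates of $\ol\Omega$ and $\ol{\Omega'}$.

\begin{prop}\label{prop:model}
Given a model, there are densities $1\le g,g'\le C$, continuous away from $0$, whose potentials satisfy $u(0)=0$, $\nabla u(0)=0$, $u\le Ch\circ\tau$ and $v\le Ch\circ\tau'$. If
\begin{equation}\label{eq:ecc}
\diam K_\sigma\cdot\diam K'_\sigma/h(\sigma)\to\infty\qquad\text{as }\sigma\to0,
\end{equation}
then $u$ is not $C^{1,1}$ at $0$.
\end{prop}

We let the densities depend on the potentials, so that they push back when $u$ or $v$ is too large. The functional below is the dual of an unbalanced transport problem, as in \cite{LMS}. The exponent $n+1$ makes a maximum principle available, as in the $L_p$-Minkowski problem with $p>n$ \cite{CW}.

\begin{proof}
\emph{Step 1: an auxiliary problem.} Fix $\ve\in(0,1]$ and write $\rho=\rho_\ve$, $\rho'=\rho'_\ve$. Let $F(r)=r+(r^+)^{n+2}/(n+2)$. We minimize
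\[
\int_\Omega\rho\,F(u/\rho)\,dx+\int_{\Omega'}\rho'F(v/\rho')\,dy
\]
over continuous pairs with $u(x)+v(y)\ge x\cdot y$ on $\ol\Omega\times\ol{\Omega'}$. Since $F$ is increasing, we may restrict to pairs that are Legendre transforms of each other, and these are uniformly Lipschitz. For such a pair, $u=u(0)+O(1)$ and $v=-u(0)+O(1)$, so the functional tends to $+\infty$ with $|u(0)|$. Hence a minimizer $(u,v)$ exists. Put
\[
g=1+(u^+/\rho)^{n+1},\qquad g'=1+(v^+/\rho')^{n+1}.
\]
The constraint is convex, so differentiation along segments shows that every admissible pair $(\tilde u,\tilde v)$ satisfies
\begin{equation}\label{eq:kant}
\int_\Omega g\,(\tilde u-u)+\int_{\Omega'}g'\,(\tilde v-v)\ge0.
\end{equation}
The choices $(u\pm1,v\mp1)$ show that $g$ and $g'$ have equal mass. By Kantorovich duality, $u$ is the potential from $g\,dx$ to $g'\,dy$, and Theorem~\ref{thm:caff} applies to it.

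\emph{Step 2: a bound independent of $\ve$.} Let $m=\max u/\rho$ be attained at $x_0$, and suppose that $m\ge2A$. Put $\sigma=\max\{\tau(x_0),\ve\}$ and $H=h(\sigma)$. Then $u(x_0)=mH$, and $\rho\le H$ on $K_\sigma$.

If $x\in K_\sigma$ and $u(x)\ge0$, then $(z-x)\cdot\nabla u(x)\le u(z)\le m\rho_\sigma(z)$ for all $z\in\ol\Omega$. Since $\nabla u(x)/m\in\ol{\Omega'}$, condition (M3) gives
\begin{equation}\label{eq:grad}
\nabla u(x)\in mAK'_\sigma.
\end{equation}
Let $\delta=1/(4A^2)$ and $S=x_0+\delta(K_\sigma-x_0)\subset K_\sigma$. By \eqref{eq:grad} at $x_0$ and (M2), for $x\in S$ we have
\[
u(x)\ge mH+(x-x_0)\cdot\nabla u(x_0)\ge mH-2\delta mA^2H=\tfrac m2H\ge\tfrac m2\rho(x).
\]
So $g\ge(m/2)^{n+1}$ on $S$, and \eqref{eq:grad} holds throughout $S$.

By (M2), $x\cdot y\le A\rho(x)+A\rho'(y)$ for all $x$ and $y$. For $x\in S$ and $y=\nabla u(x)$, it follows that $v(y)=x\cdot y-u(x)\le A\rho'(y)$. So $g'\le1+A^{n+1}$ on $\nabla u(S)$. The mass balance and (M1) now give
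\[
(m/2)^{n+1}\delta^n\sigma/A\le\int_Sg=\int_{\nabla u(S)}g'\le(1+A^{n+1})(mA)^nA\sigma.
\]
Hence $m\le C(n,A)$. The same argument bounds $\max v/\rho'$. Thus $u\le C\rho_\ve$, $v\le C\rho'_\ve$ and $1\le g,g'\le C$.

\emph{Step 3: the limit.} Both $u(0)$ and $v(0)$ are at most $Ch(\ve)$, and their sum is non-negative. So along a sequence $\ve\to0$ the potentials converge uniformly to a conjugate pair $(u,v)$ with $u(0)=v(0)=0$, $u\le Ch\circ\tau$ and $v\le Ch\circ\tau'$. The densities converge boundedly to limits that are continuous away from $0$. Inequality \eqref{eq:kant} passes to the limit, so $u$ is the potential for these densities. As $u(0)+v(0)=0$, we have $\nabla u(0)=0$.

Finally, $K_\sigma\subset S_{Ch(\sigma)}$ and $K'_\sigma\subset S'_{Ch(\sigma)}$. If $u$ were $C^{1,1}$ at $0$, then by Lemma~\ref{lem:twosided} both sets would have diameter $\lesssim h(\sigma)^{1/2}$, contrary to \eqref{eq:ecc}.
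\end{proof}

To finish the proof of Theorem~\ref{thm:main}, it suffices to construct a model satisfying \eqref{eq:ecc} whenever $(a)$ fails. In both constructions we put
\[
\gamma=\frac1{2n},\qquad E=E(\sigma)=\sigma^{-\gamma}.
\]
We specify nested sets $K_\sigma,K'_\sigma$ and take $\Omega,\Omega'$ to be the interiors of $K_1,K_1'$. Then $\tau(x)=\inf\{\sigma:x\in K_\sigma\}$, and similarly for $\tau'$.

\subsection{Non-transversal pairs}
Suppose that the pair is not transversal. After a rotation,
\[
e_1\in\ol\tC,\quad\tC\subset\{x_2>0\},\qquad e_2\in\ol{\tC'},\quad\tC'\subset\{y_1>0\}.
\]
Let $\theta=1-\gamma/2$ and define
\[
D=\{x\in\tC:\dist(x,\R_+e_1)<x_2^\theta\},\qquad D'=\{y\in\tC':\dist(y,\R_+e_2)<y_1^\theta\}.
\]
These sets are convex. Their tangent cones at $0$ are $\tC$ and $\tC'$, because $\theta<1$. Also $D+\R_+e_1\subset D$ and $D'+\R_+e_2\subset D'$. For $x\in\ol D$ and $y\in\ol{D'}$, write $x=x_1^+e_1+\xi$ and $y=y_2^+e_2+\eta$, where $|\xi|\le x_2^\theta$ and $|\eta|\le y_1^\theta$. This gives
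\begin{equation}\label{eq:pair}
\bigl|x\cdot y-x_1^+y_1-x_2y_2^+\bigr|=|\xi\cdot\eta|\le(x_2y_1)^\theta.
\end{equation}
Define
\[
K_\sigma=\ol D\cap\{x_1\le Et,\ x_2\le t\},\qquad K'_\sigma=\ol{D'}\cap\{y_1\le s,\ y_2\le Es\},\qquad h=Est,
\]
where $t=t(\sigma)$ and $s=s(\sigma)$ are determined by $|K_\sigma|=|K'_\sigma|=\sigma$. The volumes are continuous and strictly increasing in $t$ and $s$, so $t(\sigma)$ and $s(\sigma)$ are well defined and continuous. Condition (M1) holds by construction. We record three estimates for $t$. They hold for $s$ by symmetry.

First, let $\lambda\ge1$ and $\lambda\sigma\le1$. Since $D$ is star-shaped and $E$ is decreasing, the set
\[
\ol D\cap\{x_1\le E(\lambda\sigma)\lambda^{1/n}t(\sigma),\ x_2\le\lambda^{1/n}t(\sigma)\}
\]
lies in $\lambda^{1/n}K_\sigma$, which has volume $\lambda\sigma$. Hence
\begin{equation}\label{eq:grow}
t(\lambda\sigma)\ge\lambda^{1/n}t(\sigma),\qquad(Et)(\lambda\sigma)\ge\lambda^\gamma(Et)(\sigma).
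\end{equation}
So $t$, $Et$, $s$, $Es$ and $h$ are strictly increasing and tend to $0$ with $\sigma$. In particular the sets are nested, and $\tau,\tau'$ are continuous and vanish only at $0$.

Second, $\sigma\le|K_1\cap\{x_2\le t\}|\lesssim t$, so
\begin{equation}\label{eq:theta}
t^\theta\lesssim E^{1/2}t.
\end{equation}
Thus $(st)^\theta\lesssim h$, and (M2) follows from \eqref{eq:pair}.

Third, \eqref{eq:theta} shows that $K_\sigma\subset\{|x_1|\le C_0Et\}$ for some $C_0\geq1$. Let $N=\lceil\lambda\rceil$. The translates $K_\sigma+2jC_0Et\,e_1$, $0\le j<N$, have disjoint interiors and lie in $\ol D\cap\{x_1\le2NC_0Et,\ x_2\le t\}$. Hence $t(\lambda\sigma)\le2NC_0\lambda^\gamma t(\sigma)$, and so
\begin{equation}\label{eq:doub}
h(\lambda\sigma)\le C_\lambda h(\sigma).
\end{equation}

Now let $x,y$ be as in (M3), with $\sigma$ small. By \eqref{eq:grow} and \eqref{eq:doub} with $\lambda=2^{2n}$, the set $Z=\ol D\cap\{z_1\le2Et,\ z_2\le2t\}$ lies in $\ol\Omega$, and $\rho_\sigma\lesssim h$ on $Z$. The choice $z=x+Et\,e_1\in Z$ gives $y_1\lesssim s$.

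Next fix $\zeta\in\tC$ with $\zeta_2=1$. For small $\sigma$ we have $z=2t\zeta\in Z$. By \eqref{eq:pair},
\[
h\gtrsim(z-x)\cdot y\ge2ty_2^+-Ety_1-ty_2^+-C(st)^\theta\ge ty_2^+-Ch.
\]
So $y_2^+\lesssim Es$, and $y\in AK'_\sigma$ for a fixed $A$. The other half of (M3) is symmetric.

Finally, $Et\,e_1\in K_\sigma$ and $Es\,e_2\in K'_\sigma$. So the ratio in \eqref{eq:ecc} is at least $E$, which tends to infinity.

\subsection{Cones containing a line}
Suppose that the pair is positively aligned and that one cone is not pointed. By Lemma~\ref{lem:twosided} the two cones play symmetric roles, so we may assume that $\tC=\R e_1\times\tC_1$. The cone $\tC'$ meets $e_1^\perp$, since otherwise one of $\pm e_1$ would lie in $\ol\tC\cap(-\tC'^*)$. Fix a ball $U\subset\tC'\cap B$ with center $y^0\in e_1^\perp$. Let $N=\diag(E,1,\dots,1)$, $t=(\sigma/E)^{1/n}$ and $s=(\sigma E)^{1/n}$, and define
\[
K_\sigma=\ol\tC\cap tN\ol B,\qquad K'_\sigma=\ol{\tC'}\cap sN^{-1}\ol B,\qquad h=st=\sigma^{2/n}.
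\]
Every semi-axis of the two ellipsoids is a power of $\sigma$ with exponent at least $\gamma$. So $K_{\lambda\sigma}\supset\lambda^\gamma K_\sigma$ for $\lambda\geq1$, and likewise for $K'_\sigma$.

In the variables $X=N^{-1}x/t$ and $Y=Ny/s$ we have $x\cdot y=hX\cdot Y$. The two sets become $\ol\tC\cap\ol B$ and $N\ol{\tC'}\cap\ol B$, and the latter contains $U$. This gives (M1) and (M2). We claim that, for some $c>0$ independent of $E\geq1$,
\begin{equation}\label{eq:nondeg}
\sup_{Z\in\tC\cap B}Z\cdot Y\ge c|Y|\ \text{ on }N\ol{\tC'},\qquad\sup_{Z\in N\tC'\cap B}Z\cdot X\ge c|X|\ \text{ on }\ol\tC.
\end{equation}

Call the first supremum $p(Y)$. The product structure of $\tC$ gives $p(Y)\ge|Y_1|$ and $p(NY)\ge p(Y)$. Positive alignment gives $p(Y)\gtrsim|Y|$ on $\ol{\tC'}$. Hence $|NY|\le|(NY)_1|+|Y|\lesssim p(NY)$ for $Y\in\ol{\tC'}$.

For the second inequality, note that $N\tC'\cap B$ contains the fixed set $U\cup(\tC'\cap e_1^\perp\cap B)$. Suppose that $X\in\ol\tC$ is non-positive on this set. Since $e_1^\perp$ meets the open cone $\tC'$, the Hahn--Banach theorem gives $X\in-\tC'^*+\R e_1$. Positive alignment then gives $X\in\R e_1$, and testing against $U$ gives $X=0$. The inequality follows by compactness.

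Let $R=2/c$, and let $x,y$ be as in (M3). For small $\sigma$ we have $RK_\sigma\subset\ol\Omega$ and $\rho_\sigma\lesssim h$ on $RK_\sigma$. So $(Z-X)\cdot Y\le C$ for all $Z\in\tC\cap B_R$. By \eqref{eq:nondeg}, $2|Y|-|Y|\le C$. This proves one half of (M3), and the other half follows in the same way.

Finally, $Et\,e_1\in K_\sigma$ and $sy^0\in K'_\sigma$, so \eqref{eq:ecc} holds. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Existence of homogeneous optimal transport maps}\label{sec:exist}

By Lemma~\ref{lem:vertex}, a vertex that is not sent to the vertex is sent into $\ol{\tC'}\setminus\tC^*$. We show that if this happened for all targets in a suitable contractible family, then that set would be contractible.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Fix $e$ in the interior of $\tC'^*$. Let
\[
\Sigma=\ol{\tC'}\cap\{e\cdot y=1\},\qquad d=\diam\Sigma,\qquad W=\Sigma\setminus\tC^*.
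\]
Then $\Sigma$ is compact and convex, and $\ol{\tC'}\setminus\tC^*\cong W\times(0,\infty)$. For $q\in\Sigma$ and $\delta\in(0,1)$, put
\[
\Omega=\tC\cap B,\qquad\Omega'_{q,\delta}=\operatorname{int}\operatorname{conv}(\{0,q\}\cup\delta\Sigma).
\]
These domains coincide with $\tC$ and $\tC'$ near $0$. Let $T_{q,\delta}$ be the optimal map between their uniform probability measures. If $T_{q,\delta}(0)=0$ for some $(q,\delta)$, we dilate the target so that the volumes agree, and the first conclusion follows.

Suppose that this never happens. By Lemma~\ref{lem:vertex} and stability,
\[
f_\delta(q)=\frac{T_{q,\delta}(0)}{e\cdot T_{q,\delta}(0)}
\]
defines a continuous map $f_\delta:\Sigma\to W$. In particular $W\ne\emptyset$. We claim that $f_\delta(q)\to q$ as $\delta\to0$, uniformly on each compact set $Z\subset W$.

Since $Z$ is disjoint from $\tC^*$, there is $\kappa>0$ such that
\[
|\{x\in\Omega:x\cdot q<-\kappa\}|\ge\kappa|\Omega|\qquad\text{for all }q\in Z.
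\]
Fix $q\in Z$, and write $T=T_{q,\delta}$ and $\lambda(x)=e\cdot T(x)$. Every $y$ in the closure of the target satisfies $|y-(e\cdot y)q|\le\delta d$. So monotonicity of $T$ gives
\[
0\le x\cdot(T(x)-T(0))\le(\lambda(x)-\lambda(0))\,x\cdot q+2\delta d\qquad\text{for }x\in\Omega.
\]
Hence $\lambda(x)\le r:=\lambda(0)+2\delta d/\kappa$ whenever $x\cdot q<-\kappa$. It follows that $\{e\cdot y\le r\}$ contains at least a fraction $\kappa$ of the volume of the target.

If $r<1$, the homothety with center $q$ and ratio $1-r$ maps the target into its part where $e\cdot y>r$. So that fraction is at most $1-(1-r)^n\le nr$. In either case $r\ge\kappa/n$. For small $\delta$ we obtain $\lambda(0)\ge\kappa/(2n)$, and hence $|f_\delta(q)-q|\le2n\delta d/\kappa$. This proves the claim.

For small $\delta$, the segments from $q\in Z$ to $f_\delta(q)$ therefore lie in $W$. So the inclusion $Z\hookrightarrow W$ is homotopic to $f_\delta|_Z$, which is null-homotopic because it extends to $\Sigma$. Thus $W$ is path-connected and all its homotopy groups vanish. As $W$ is a manifold with boundary, it is contractible by Whitehead's theorem. This contradicts the hypothesis.

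We have found the required transport $u$. If the pair is transversal, then $u$ is $C^{1,1}$ at $0$ by Theorem~\ref{thm:round}, and Theorem~\ref{thm:CT}$(iii)$ gives a solution of \eqref{HOT}. If the pair is OT-separable, then the limit in Theorem~\ref{thm:CT}$(ii)$ is $\sln$-equivalent to $(\tC,\tC')$, and we again obtain a solution.
\end{proof}

\begin{remark}\label{rmk:compare}
The hypotheses in \cite{CFT} concern $\tC'\setminus\operatorname{int}\tC^*$ and $\tC'\setminus\tC^*$, for a positively aligned pair. Both sets are homotopy equivalent to $W$. For the second, this holds because a manifold with boundary is equivalent to its interior. The first is pushed into the second by moving slightly away from a ray in $\tC'\cap\operatorname{int}\tC^*$. Those hypotheses imply that $W$ is empty or has non-zero reduced homology. So Theorem~\ref{thm:exist} contains \cite[Theorems 1.6 and 4.12]{CFT}.

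It also covers new pairs. Let $n=7$. A two-dimensional spine of the punctured Poincar\'e sphere embeds in $S^5$. Write a smooth regular neighborhood of it as $\{f>0\}$, where $0$ is a regular value of $f$. Let the link of $\tC^*$ be the closed unit ball of $\R^6$, and let the link of $\tC'$ have radial function $1+\ve f$ with $\ve$ small. This pair is transversal, and $W\simeq\{f>0\}$ is acyclic but not simply connected.
\end{remark}

\section{Counterexamples to the stability conjecture}\label{sec:counter}

About the moment map we use only that a pair admitting a solution of \eqref{HOT} lies in its zero locus \cite[Lemma 7.6]{CFT}.

\subsection{Regularity is not determined by the germs}
Let $\tO=[0,\infty)^3$, and let $\tC$ be the cone of Theorem~\ref{thm:polytope}. For a solution $\varphi$ of \eqref{HOT}, put $\Theta(\varphi)=|\{\varphi\le\frac12\}|$. The identity map of the orthant has $\Theta=\pi/6$. The key point is that solutions on $(\tC,\tC)$ stay away from this value. The proof uses the Blaschke--Santal\'o inequality and the moment map identity, which enter the subject in \cite[\S3 and \S7.2]{CFT}.

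\begin{prop}\label{prop:gap}
There is $\eta>0$ such that $\Theta(\varphi)\le\pi/6-\eta$ for every solution $\varphi$ of \eqref{HOT} on $(\tC,\tC)$.
\end{prop}

\begin{proof}
Let $\psi$ be the Legendre transform of $\varphi$. By homogeneity, $\psi(\nabla\varphi)=\varphi$. So the closures $K,K'$ of the sets $\{\varphi\le\frac12\}$ and $\{\psi\le\frac12\}$ in $\tC$ both have volume $\Theta$. Legendre duality says that $K'=K^\circ\cap\ol\tC$ and $K=K'^\circ\cap\ol\tC$. Define
\[
L=K'^\circ\cap\tO,\qquad L'=L^\circ\cap\tO.
\]
Then $L\cap\ol\tC=K$. Also $L'\cap\ol\tC=K'$, because $K'\subset L'\subset K^\circ$.

Since $K'\subset\tO$, the set $L$ is preserved by decreasing coordinates within $\tO$. Thus $L$ and $L'$ are the positive parts of a polar pair of convex bodies that are symmetric in the coordinate planes. By the Blaschke--Santal\'o inequality,
\begin{equation}\label{eq:BS}
\Theta^2=|K||K'|\le|L||L'|\le(\pi/6)^2.
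\end{equation}
Let $a_i=\max_Lx_i$. Then $L$ contains the simplex with vertices $0$ and $a_ie_i$, and lies in $\prod_i[0,a_i]$. The same holds for $L'$ with $1/a_i$ in place of $a_i$. Hence on $\ol\tC$, with absolute constants,
\begin{equation}\label{eq:gauge}
\varphi(x)\asymp\Bigl(\sum_ix_i/a_i\Bigr)^2,\qquad\psi(y)\asymp\Bigl(\sum_ia_iy_i\Bigr)^2.
\end{equation}

Suppose that the proposition fails. By \eqref{eq:BS}, there is a sequence of solutions with $|K|/|L|\to1$ and $|K'|/|L'|\to1$. Use the coordinates $\xi_i=x_i/a_i$, in which $|L|\le1$. If $\max\{a_1,a_2\}\le Ra_3$, then $L\setminus K$ contains
\[
\{\xi\in\tO:\xi_1+\xi_2+\xi_3\le1,\ \xi_3>R(\xi_1+\xi_2)\},
\]
which has positive volume. Therefore $\max\{a_1,a_2\}/a_3\to\infty$. The same argument for $L'$ gives $a_3/\min\{a_1,a_2\}\to\infty$. Since $\tC$ is symmetric in $x_1$ and $x_2$, we may assume that
\begin{equation}\label{eq:order}
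a_1/a_3\to\infty,\qquad a_3/a_2\to\infty.
\end{equation}

Let $A=\diag(1,-1,0)$, and let $\mathbf n$ be the outer normal of $\tC$. The divergence theorem and the substitution $y=\nabla\varphi(x)$ give
\[
\int_{\p\tC}e^{-\varphi}Ax\cdot\mathbf n=-\int_\tC e^{-\varphi}Ax\cdot\nabla\varphi\,dx=-\int_\tC e^{-\psi}Ay\cdot\nabla\psi\,dy=\int_{\p\tC}e^{-\psi}Ay\cdot\mathbf n.
\]
On the three coordinate facets, $Ax\cdot\mathbf n=0$. Parametrizing the fourth facet by its first two coordinates, we obtain
\begin{equation}\label{eq:moment}
\iint_{\R_+^2}(x_2-x_1)\,e^{-\varphi(x_1,x_2,x_1+x_2)}\,dx=\iint_{\R_+^2}(y_2-y_1)\,e^{-\psi(y_1,y_2,y_1+y_2)}\,dy.
\end{equation}
On this facet, \eqref{eq:gauge} and \eqref{eq:order} give $\varphi\asymp(x_1/a_3+x_2/a_2)^2$ and $\psi\asymp(a_1y_1+a_3y_2)^2$. Consequently
\[
\frac{\iint x_2e^{-\varphi}}{\iint x_1e^{-\varphi}}\asymp\frac{a_2}{a_3}\to0,\qquad\frac{\iint y_1e^{-\psi}}{\iint y_2e^{-\psi}}\asymp\frac{a_3}{a_1}\to0.
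\]
So the left side of \eqref{eq:moment} is eventually negative and the right side is eventually positive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
The polytopes $P_t$ and $P_{1/t}$ are mirror images, so their volumes agree. Since $\ol{P_{1/t}}\subset\tO\subset\tC^*$, Lemma~\ref{lem:vertex} gives $\nabla u_t(0)=0$. Clearly $u_1=\frac12|x|^2$.

Let $N=\diag(t,t^{-1},1)$. The function $u_t\circ N$ is the potential from
\[
N^{-1}P_t=\{\xi\in(0,1)^3:\xi_3<t\xi_1+\xi_2/t\}\quad\text{to}\quad NP_{1/t}=\{\xi\in(0,1)^3:\xi_3<\xi_1/t+t\xi_2\}.
\]
It has the same function $\chi_t$ in Theorem~\ref{thm:CT}$(i)$ as $u_t$. As $t\to\infty$, both domains converge to the unit cube, so the optimal maps converge to the identity. Hence $\chi_t(\frac12)\to\pi/6$. Fix $t$ so large that $\chi_t(\frac12)>\pi/6-\eta$.

Suppose that $u_t$ is $C^{1,1}$ at $0$. Let $w_j=r_j^{-2}u_t(r_j\,\cdot)\to\varphi$ be as in Theorem~\ref{thm:CT}$(iii)$. The gradients converge pointwise in $\tC$. The sets $\{x\cdot\nabla w_j\le1\}\subset\{w_j\le1\}$ are uniformly bounded by Lemma~\ref{lem:twosided}. As $x\cdot\nabla\varphi=2\varphi$, dominated convergence and monotonicity give
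\[
\Theta(\varphi)=\lim_j\chi_t(r_j)\ge\chi_t(\tfrac12)>\pi/6-\eta.
\]
This contradicts Proposition~\ref{prop:gap}.

Finally, $\frac12|x|^2$ solves \eqref{HOT} on $(\tC,\tC)$. As $t\to\infty$, the pair $(N^{-1}\tC,N\tC)$ converges to a pair of orthants. This limit also admits a solution, so it is M-semistable. It is not in the orbit of $(\tC,\tC)$, because $\tC$ has four facets. Hence $(\tC,\tC)$ is not M-polystable.
\end{proof}

For $n>3$, the potential between $P_t\times(0,1)^{n-3}$ and $P_{1/t}\times(0,1)^{n-3}$ is $u_t(x)+\frac12|z|^2$, and the same conclusions hold.

\subsection{A semistable pair with no local solution}
A \emph{local solution} on $(\tC,\tC')$ is a convex solution of $\det D^2u=1$ in $\tC$ near $0$, whose gradient extends to a homeomorphism between neighborhoods of $0$ in $\ol\tC$ and $\ol{\tC'}$ that fixes $0$. This is \cite[Definition 8.2]{CFT}, with the boundary continuity made explicit. By Theorem~\ref{thm:caff}, it includes every transport with $g=g'=1$ whose domains coincide with the cones near $0$.

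We use the classical partial Legendre transform. For related uses of complex analysis in planar transport, see \cite{JMPS,RS}.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The matrices $M=\diag(t^{-1},t)$ preserve $\tC$, and $M^{-T}\tC'\to(0,\infty)^2$ as $t\to\infty$. The limit pair admits the identity map, so $(\tC,\tC')$ is M-semistable.

Suppose that $u$ is a local solution. In two dimensions $u$ is smooth and strictly convex in the interior. Its gradient preserves orientation and maps boundary to boundary. Writing $u_i=\p_iu$, near $0$ we therefore have
\[
u_2=-\ve u_1\ \text{ on }\{x_2=0\},\qquad u_1=0\ \text{ on }\{x_1=0\},
\]
and $u_1>0$ where $x_1>0$. Put $\omega=u_1+ix_2$ and $\zeta=x_1+iu_2$.

On each horizontal line, $u_1$ increases strictly from $0$. On $\{x_2=0\}$ this follows from the injectivity of $\nabla u$. So $x\mapsto\omega$ is a homeomorphism between neighborhoods of $0$ in the closed quadrant, and it preserves the two axes. In the coordinates $(u_1,x_2)$ we compute
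\[
\frac{\p x_1}{\p u_1}=\frac1{u_{11}}=\frac{\det D^2u}{u_{11}}=\frac{\p u_2}{\p x_2},\qquad\frac{\p x_1}{\p x_2}=-\frac{u_{12}}{u_{11}}=-\frac{\p u_2}{\p u_1}.
\]
Thus $\zeta$ is a holomorphic function of $\omega$, continuous up to the axes. It satisfies $\operatorname{Im}\zeta=-\ve\omega$ on the real axis and $\operatorname{Re}\zeta=0$ on the imaginary axis. Hence
\[
H(\omega)=\zeta-\frac{2\ve}\pi\,\omega\log\omega+i\ve\omega
\]
is real on the real axis, purely imaginary on the imaginary axis, and tends to $0$ at $0$. By Schwarz reflection in both axes, $H$ extends holomorphically to a disc about $0$. So $H=O(|\omega|)$, and for small real $\omega>0$,
\[
x_1=\operatorname{Re}\zeta=\frac{2\ve}\pi\,\omega\log\omega+O(\omega)<0.
\]
This is impossible in $\ol\tC$.
\end{proof}

\begin{remark}\label{rmk:plane}
The pair in Theorem~\ref{thm:plane} is case (f) of \cite[\S8.1]{CFT}, where all semistable planar pairs are said to be realized by maps between triangles. The right triangles exhibited there realize case (e), which corresponds to $\ve<0$. For that sign the last formula gives no contradiction.

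Among positively aligned, pointed planar pairs, $\ol{\tC'}\setminus\tC^*$ is non-empty and contractible exactly in case (f) and in the unstable case (d), up to reflection. Local solutions in case (d) are excluded in \cite[\S8.1]{CFT}. Together with Theorems~\ref{thm:exist} and~\ref{thm:plane}, this gives the correct form of (A) for such pairs: a local solution exists if and only if $\ol{\tC'}\setminus\tC^*$ is empty or disconnected.
\end{remark}

\end{document}
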